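\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\vv}{\mathcal{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\git}{/\!\!/}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SI}{SI}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\rk}{rk}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{prop}[Lemma]{Proposition}
\newtheorem{conj}[Lemma]{Conjecture}
\theoremstyle{remark}
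\newtheorem{rem}[Lemma]{Remark}
\newtheorem{eg}[Lemma]{Example}

\title{The minimum size of a separating set for matrix invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\GL_p(\C)$ act on $n$-tuples of $p\times p$ matrices by simultaneous conjugation, and let $\gamma(p,n)$ be the least cardinality of a separating set of invariants. By decomposing the separating variety, Elmer showed that $\gamma(p,n)\geq (n-1)p^2+p$, apart from two small cases.

We prove that for all $p,n\geq 2$
\[(2p^2-1)(n-1)-3p\;\leq\;\gamma(p,n)\;\leq\;(2p^2-1)(n-1)+2.\]
This asymptotically doubles the known lower bound, and determines $\gamma(p,n)$ up to an error independent of $n$. For $2\times 2$ matrices we find the exact value: $\gamma(2,n)=7n-11$ for all $n\geq 3$.

We also prove Elmer's conjectured separating version of the Skowro\'nski--Weyman theorem for every connected quiver. In fact every wild quiver has a sequence of dimension vectors along which the least size of a separating set of semi-invariants is asymptotic to twice the Krull dimension.
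\end{abstract}

\section{Background}

\subsection{Invariant theory and separating invariants}
We work over $\C$. Let a reductive group $G$ act linearly on a vector space $\vv$, and write $\vv\git G=\Spec\C[\vv]^G$. A subset $S\subseteq\C[\vv]^G$ is a \emph{separating set} if any two points of $\vv$ on which all elements of $S$ agree are indistinguishable by all invariants \cite{DK}. The quotient map is surjective, so a separating set of size $N$ is the same thing as an injective morphism $\vv\git G\to\C^N$. For an affine variety $X$ we write $\gamma(X)$ for the least $N$ such that there is an injective morphism $X\to\C^N$. One always has
\begin{equation}\label{general}
\dim X\leq\gamma(X)\leq 2\dim X+1;
\end{equation}
see \cite[Theorem~5.3]{KK} for the upper bound. A separating set is called \emph{polynomial} if it has $\dim\C[\vv]^G$ elements, and a \emph{hypersurface} separating set if it has one more.

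Lower bounds are usually obtained from the \emph{separating variety}, the preimage in $\vv^2$ of the diagonal of $(\vv\git G)^2$. A separating set of size $N$ cuts it out by $N$ equations. Elmer \cite{E1,E2,E3} exploited this through the dimensions and intersections of its components. Dufresne and Jeffries used local cohomology and poset topology for finite groups \cite{DJ1}, and local and \'etale cohomology for Segre--Veronese varieties \cite{DJ2}. See also \cite{Go} for projective varieties, and \cite{BMS} for the related problem of cutting out nullcones. Our lower bounds develop the cohomological method of Dufresne and Jeffries. The difference is that we work on the singular quotient itself, with non-constant coefficients.

\subsection{Semi-invariants of quivers}
Let $Q$ be a finite quiver, with loops and oriented cycles allowed. For a dimension vector $\alpha$, let $\vv_\alpha$ be the space of representations and let $\SL_\alpha=\prod_x\SL_{\alpha(x)}(\C)$. The algebra of \emph{semi-invariants} is $\SI(Q,\alpha)=\C[\vv_\alpha]^{\SL_\alpha}$. A connected quiver has finite or tame representation type if it is Dynkin or Euclidean, and is wild otherwise. Skowro\'nski and Weyman \cite[Theorem~1]{SW} proved that a connected quiver is Dynkin or Euclidean if and only if every $\SI(Q,\alpha)$ is a polynomial ring or a hypersurface. Elmer proposed the following strengthening in \cite{E2}; we state it with the connectedness hypothesis of \cite{SW}.

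\begin{conj}\label{conj}
A connected quiver $Q$ has finite or tame representation type if and only if $\SI(Q,\alpha)$ contains a polynomial or hypersurface separating set for every $\alpha$.
\end{conj}

It was verified in \cite{E3} for the loop quivers and the Kronecker quivers.

\subsection{Matrix invariants and main results}
Let $n\geq2$, and let $G=\GL_p(\C)$ act by simultaneous conjugation on the space $\M_p^n$ of $n$-tuples of $p\times p$ matrices. Put
\[X_{p,n}=\M_p^n\git G,\qquad Y_{p,n}=\mathfrak{sl}_p^n\git G,\qquad\gamma(p,n)=\gamma(X_{p,n}).\]
Splitting off the traces gives $X_{p,n}=\C^n\times Y_{p,n}$. We have $\dim X_{p,n}=(n-1)p^2+1$ and $\dim Y_{p,n}=(n-1)(p^2-1)$.

The main result of \cite{E3} on separating sets is that $\gamma(p,n)\geq(n-1)p^2+p$ if $n\geq3$ and $p\geq 2$, or if $n=2$ and $p\geq4$. For $p=2$ it was shown in \cite{E1} that
\[5n-5\leq\gamma(2,n)\leq\min\{\tfrac12(n^2+9n-16),\,8n-5\}\qquad(n\geq3).\]
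We know of no better lower bounds. Our results are as follows.

\begin{Theorem}\label{mainpxp}
For all $p,n\geq2$ we have
\[(2p^2-1)(n-1)-3p\leq\gamma(p,n)\leq(2p^2-1)(n-1)+2.\]
\end{Theorem}

In particular $\gamma(p,n)$ grows in $n$ with slope exactly $2p^2-1$. For $p\geq3$ the lower bound exceeds that of \cite{E3} by $(n-1)(p^2-1)-4p$. This is positive throughout the range treated there except for $(p,n)=(4,2)$, where Example~\ref{segre} improves the bound from $20$ to $22$.

\begin{Theorem}\label{main2x2}
For all $n\geq3$ we have $\gamma(2,n)=7n-11$.
\end{Theorem}

\begin{Theorem}\label{mainquiver}
Let $Q$ be a connected wild quiver with $k$ vertices. There are a dimension vector $\beta$ and an integer $n\geq2$ such that, for every $p\geq2$, the algebra $\SI(Q,p\beta)$ has dimension $d_p=(n-1)p^2+k$, and each of its separating sets $S$ satisfies
\[|S|\geq2d_p-3p-n-k.\]
Consequently Conjecture~\ref{conj} is true.
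\end{Theorem}

The three lower bounds come from one local statement. Call two pointed varieties \emph{\'etale equivalent} if some pointed variety has \'etale maps to both. Put
\[c_2=5,\qquad c_p=3p+1\quad(p\geq3).\]

\begin{Theorem}\label{mainlocal}
Let $p,n\geq2$ and $a\geq0$. Let $X$ be an affine variety with a point $x$ such that $(X,x)$ is \'etale equivalent to $(\C^a\times Y_{p,n},0)$. Then
\[\gamma(X)\geq2(n-1)(p^2-1)+a-c_p.\]
\end{Theorem}

\begin{proof}[Proof of Theorem~\ref{mainpxp}]
The lower bound is Theorem~\ref{mainlocal} with $a=n$, since $c_p\leq3p+1$. For the upper bound, apply \eqref{general} to $Y_{p,n}$ and adjoin the $n$ traces.
\end{proof}

\begin{rem}
We do not determine $\gamma(p,n)$ exactly for $p\geq3$. Theorem~\ref{mainpxp} leaves a gap of $3p+2$, and Example~\ref{segre} shows that its lower bound is not always attained.
\end{rem}

\subsection{Organisation of paper}
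Section 2 gives a sheaf-theoretic obstruction to injective morphisms. In Section 3 we evaluate it on $Y_{p,n}$ and prove Theorem~\ref{mainlocal}. In Section 4 we construct separating sets of size $7n-11$ for $2\times2$ matrices. Section 5 treats semi-invariants of quivers.

\section{An obstruction to injective morphisms}

Sheaves are sheaves of $\Q$-vector spaces in the classical topology. A \emph{complex} is a bounded below complex with algebraically constructible cohomology sheaves.

We say that a complex $K$ on $Y$ has \emph{depth at least $e$} if $K[e]$ lies in the non-negative part of the middle perverse $t$-structure. Explicitly, stratify $Y$ by smooth irreducible subvarieties $i_\Omega:\Omega\to Y$ such that each $i_\Omega^!K$ has locally constant cohomology sheaves. The condition is then
\[\cH^j(i_\Omega^!K)=0\quad\text{for all $\Omega$ and all }j<e-\dim\Omega.\]
For example, the constant sheaf on $\C^a$ has depth at least $a$. We use three standard facts from \cite{BBD}. They are stated there for bounded complexes, and extend to ours by truncation.
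\begin{itemize}
\item[(D1)] Having depth at least $e$ is preserved by \'etale pull-back, and by $i^!$ for a locally closed embedding $i$.
\item[(D2)] If $K$ and $K'$ have depth at least $e$ and $e'$, then $K\boxtimes K'$ has depth at least $e+e'$ \cite[4.2.8]{BBD}.
\item[(D3)] If $K$ has depth at least $e$, then its restriction to the zero set of one regular function has depth at least $e-1$ \cite[4.1.10]{BBD}. This is a form of Artin's vanishing theorem.
\end{itemize}

\begin{prop}\label{obstruction}
Let $K$ be a complex of depth at least $e$ on a variety $Y$, and suppose that $H^c_{\{y\}}(Y,K\otimes K)\neq0$ for some $y\in Y$. If $X$ is affine and $(X,x)$ is \'etale equivalent to $(\C^a\times Y,(0,y))$, then $\gamma(X)\geq2e+a-c$.
\end{prop}

\begin{proof}
Let $U$ be a common \'etale neighbourhood, and let $L$ be the pull-back of $\Q\boxtimes K$ to $U$. By (D1) and (D2), $L\boxtimes L$ has depth at least $2e+2a$.

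Let $(f_1,\dots,f_N):X\to\C^N$ be injective. The common zero set in $U\times U$ of the functions $f_i\otimes1-1\otimes f_i$ is $U\times_XU$. This contains the diagonal as an open subset, because $U\to X$ is \'etale. Applying (D3) $N$ times, we find that $L\otimes L$ has depth at least $2e+2a-N$.

Let $\Omega\subseteq U$ be the preimage of $\C^a\times\{y\}$, which is non-empty and smooth of dimension $a$. The cohomology sheaves of $i_\Omega^!(L\otimes L)$ are constant, with stalks $H^*_{\{y\}}(Y,K\otimes K)$. Hence (D1) gives $c\geq(2e+2a-N)-a$, as required.
\end{proof}

In our applications $Y$ is an affine cone with vertex $0$, and the cohomology sheaves of the complexes $L$ that we consider are locally constant along the orbits of the scaling action. In this situation
\begin{equation}\label{conic}
H^*_{\{0\}}(Y,L)\cong H^*_c(Y,L).
\end{equation}

\begin{eg}\label{segre}
Let $C$ be the variety of $m\times m$ matrices of rank at most one, where $m\geq2$. Let $\rho:\tilde C\to C$ be the resolution by the total space of $\mathcal O_{\PP^{m-1}}(-1)^m$. The exceptional fibre has codimension $m$, so $K=R\rho_*\Q$ has depth at least $\dim C=2m-1$.

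We have $H^*_c(C,K\otimes K)=H^*_c(\tilde C\times_C\tilde C)$. This fibre product consists of $\tilde C$ and $\PP^{m-1}\times\PP^{m-1}$, glued along the diagonal $\PP^{m-1}$. The difference of the two hyperplane classes vanishes on the diagonal, so $H_c^2\neq0$ by Mayer--Vietoris. Proposition~\ref{obstruction} gives $\gamma(C)\geq4m-4$, which is the square case of \cite[Theorem~5.9]{DJ2}.

Now consider the point of $X_{4,2}$ given by a sum of two non-isomorphic simple pairs of $2\times2$ matrices. By Luna's slice theorem \cite{Lu,LP}, this point is \'etale equivalent to the origin of $\C^{10}\times C$ with $m=4$. Therefore $\gamma(4,2)\geq22$.
\end{eg}

\section{The obstruction for matrix invariants}

In this section $p,n\geq2$, $\vv=\mathfrak{sl}_p^n$ and $Y=Y_{p,n}$, and $\pi:\vv\to Y$ is the quotient map. Let $\bar\pi:EG\times_G\vv\to Y$ be the induced map on the Borel construction, and put
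\[K=R\bar\pi_*\Q.\]
In any bounded range of degrees, $EG$ may be replaced by the smooth variety of injective linear maps $\C^p\to\C^M$ with $M$ large. So $K$ is a complex in our sense, concentrated in non-negative degrees. We shall show that $K$ has depth at least $\dim Y$, and that $H_c^c(Y,K\otimes K)\neq0$ for some $c\leq c_p$.

\subsection{Strata and stalks}
We recall the stratification of $Y$ from \cite{LP}. The points of $Y$ are the classes of trace-free semisimple tuples $\bA=\bigoplus_{i=1}^r\bB_i^{\oplus m_i}$, where the $\bB_i$ are simple and pairwise non-isomorphic. If $\bB_i$ has size $p_i$, the \emph{type} of $\bA$ is $\tau=(p_1,m_1;\dots;p_r,m_r)$, taken up to order. The points of type $\tau$ form a locally closed stratum $Y_\tau$. It has a finite covering by the variety $\tilde Y_\tau$ of ordered tuples of classes $(\bB_1,\dots,\bB_r)$. The stratum of simple tuples is open, and we denote it by $Y^s=Y^s_{p,n}$.

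The stabiliser of $\bA$ is $G_\bA\cong\prod_i\GL_{m_i}$. By Luna's slice theorem \cite{Lu}, $\pi(\bA)$ has a basis of neighbourhoods whose preimages retract equivariantly onto $G\cdot\bA$, and locally $K$ is pulled back from a slice transverse to $Y_\tau$. This has three consequences.
\begin{itemize}
\item[(K1)] Restriction to $G\cdot\bA$ identifies the stalk of $\cH^*(K)$ at $\pi(\bA)$ with $H^*(BG_\bA)$.
\item[(K2)] The sheaves $\cH^j(K)$ are locally constant on $Y_\tau$. They become constant on $\tilde Y_\tau$, where the Chern classes of the factors $\GL_{m_i}$ give canonical generators of the stalks.
\item[(K3)] For $n\leq n'$, embed $Y_{p,n}$ in $Y_{p,n'}$ by appending zero matrices. Then the complex $K$ on $Y_{p,n'}$ restricts to the complex $K$ on $Y_{p,n}$, since the base change map is an isomorphism on stalks by (K1).
\end{itemize}

The next estimate is a form of the virtual smallness of Meinhardt and Reineke \cite{MR}.

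\begin{Lemma}\label{depth}
The complex $K$ has depth at least $\dim Y$.
\end{Lemma}

\begin{proof}
Let $\Omega$ be a smooth irreducible subvariety of a stratum. Since $\vv$ is smooth, base change shows that $i_\Omega^!K$ vanishes in degrees below $2\codim\pi^{-1}(\Omega)$. So it is enough to prove that $2\codim\pi^{-1}(\Omega)\geq\codim\Omega$. Neither side changes if we restore the traces, so we work with $\Omega'=\C^n\times\Omega\subseteq X_{p,n}$ and its preimage in $\M_p^n$.

Let $p_1,\dots,p_k$ be the sizes of the composition factors at points of $\Omega'$, listed with repetition. Put $\sigma=\sum p_i^2$ and $u=(p^2-\sigma)/2$. A tuple lying over $\Omega'$ is conjugate to a block upper triangular one, whose diagonal blocks are simple and have these sizes in some order. The diagonal blocks depend on at most $\dim\Omega'+\sigma-k$ parameters. The blocks above them contribute $nu$ parameters, and the choice of invariant flag at most $u$. Hence twice the codimension of the preimage is at least
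\[2\bigl(np^2-\dim\Omega'-\sigma+k-(n+1)u\bigr)=(n-1)(p^2+\sigma)+2k-2\dim\Omega'.\]
Now $\dim\Omega'\leq\sum_i\dim X_{p_i,n}=(n-1)\sigma+k$. So the right hand side is at least $(n-1)p^2+k-\dim\Omega'\geq\codim\Omega'$.
\end{proof}

\subsection{Reduction to diagonal matrices}
Let $T\leq G$ be the diagonal torus, and let $\ft$ be the space of trace-free diagonal matrices. Then $Z=Z_n=\pi(\ft^n)$ is the union of the strata with all $p_i=1$, and the map $s:\ft^n\to Z$ identifies $Z$ topologically with $\ft^n/S_p$. Put
\[\cA_n=\ft^n\times_Z\ft^n,\qquad\Gamma=S_p\times S_p.\]
Let $R=H^*(BT)=\Q[x_1,\dots,x_p]$ and $P=R\otimes R$. We grade both by polynomial degree, so that $R_j$ and $P_j$ lie in cohomological degree $2j$.

\begin{Lemma}\label{diagonal}
We have $K|_Z\cong\bigoplus_j(s_*\Q\otimes R_j)^{S_p}[-2j]$. Consequently
\begin{equation}\label{onZ}
H^i_c(Z_n,K\otimes K)\cong\bigoplus_{2j+k=i}\bigl(H^k_c(\cA_n)\otimes P_j\bigr)^\Gamma.
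\end{equation}
For $n\leq n'$ these isomorphisms can be chosen compatibly with restriction from $Z_{n'}$ to $Z_n$.
\end{Lemma}

\begin{proof}
Let $N$ be the normaliser of $T$. The map $EG\times_N\ft^n\to EG\times_G\vv$ induces a morphism
\[K|_Z\longrightarrow(s_*\Q\otimes R\Gamma(BT,\Q))^{S_p}.\]
For $\bA\in\ft^n$, the induced map on stalks at $\pi(\bA)$ is the restriction $H^*(BG_\bA)\to R^{W}$, where $W=\prod S_{m_i}$ is the Weyl group of $G_\bA$. This is an isomorphism. As $\Q S_p$ is semisimple, $R\Gamma(BT,\Q)$ splits equivariantly as the sum of its cohomology groups, which proves the first claim.

The map $s$ is finite, so $s_*\Q\otimes s_*\Q$ is the direct image of the constant sheaf on $\cA_n$. This gives \eqref{onZ}. For compatibility, choose the splitting on $Z_{n'}$ and restrict it.
\end{proof}

\begin{Lemma}\label{negligible}
If $n\geq3$, then $H^i_c(Y\setminus Z,K\otimes K)=0$ for all $i<2n$.
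\end{Lemma}

\begin{proof}
Call a variety \emph{negligible} for a complex if its compactly supported cohomology vanishes in degrees below $2n$. When no complex is named, we mean $\Q$. Suppose a variety is divided into an open part and its closed complement. If the closed part is negligible, the long exact sequence shows that the whole is negligible if and only if the open part is.

We first prove the following claim. Let $\tau$ be a type with some $p_i\geq2$, and suppose that $Y^s_{p_i,n}$ is negligible. Then $Y_\tau$ is negligible for both $K$ and $K\otimes K$.

Dropping the requirement that the $\bB_j$ be non-isomorphic embeds $\tilde Y_\tau$ as an open subset of $\C^{n(r-1)}\times\prod_jY^s_{p_j,n}$. This product is negligible by the K\"unneth formula. The complement of $\tilde Y_\tau$ is stratified by varieties $\tilde Y_{\tau'}$, where $\tau'$ has fewer terms than $\tau$ but involves the same sizes. By induction on $r$, $\tilde Y_\tau$ is negligible. By (K2), each cohomology sheaf of $K$ or $K\otimes K$ on $Y_\tau$ is a direct summand of the direct image of a constant sheaf on $\tilde Y_\tau$. The claim follows.

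It now suffices to prove that $Y^s_{p,n}$ is negligible for all $p\geq2$, which we do by induction on $p$. By the claim and the inductive hypothesis, every stratum of $Y\setminus Z$ other than $Y^s$ is negligible for $K$. So is $Z$, by Lemma~\ref{diagonal}, because $H^*_c(\ft^n)$ lies in degree $2n(p-1)$. So is $Y$, by Lemma~\ref{depth} and \eqref{conic}, because $\dim Y\geq3(n-1)\geq2n$. Hence $Y^s$ is negligible for $K$.

On $Y^s$ the sheaves $\cH^j(K)$ are constant, and $\cH^0(K)=\Q$. The lowest non-zero group $H^i_c(Y^s,\Q)$ therefore survives in the spectral sequence converging to $H^*_c(Y^s,K)$. Thus $Y^s$ is negligible.
\end{proof}

\subsection{The poset of balanced partitions}
Call a set partition of $\{1,\dots,p\}\sqcup\{1',\dots,p'\}$ \emph{balanced} if each block contains equally many primed and unprimed elements. Let $\Lambda$ be the set of balanced partitions, and write $|\lambda|$ for the number of blocks of $\lambda$. Let $L_\lambda\subseteq\ft\times\ft$ be the space of vectors which are constant on each block. Then
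\[\dim L_\lambda=|\lambda|-1,\qquad\cA_n=\bigcup_{\lambda\in\Lambda}L_\lambda^n,\]
and the family $\{L_\lambda\}$ is closed under intersection.

Order $\Lambda$ by inclusion of the $L_\lambda$. The least element $\hat0$ is the partition with one block. Let $\Delta$ be the order complex of $\Lambda\setminus\{\hat0\}$. It has dimension $p-2$ and carries an action of $\Gamma$. The following argument is standard for subspace arrangements; compare \cite{ZZ}.

\begin{Lemma}\label{poset}
Let $n\leq n'$ and $k<2n'$. Then $H^k_c(\cA_{n'})\cong\tilde H^{k-1}(\Delta)$ as $\Gamma$-modules, and the restriction map $H^k_c(\cA_{n'})\to H^k_c(\cA_n)$ is injective.
\end{Lemma}

\begin{proof}
Since $\cA_n$ is a cone, $H^k_c(\cA_n)\cong\tilde H^{k-1}(\cA_n\setminus0)$, naturally in $n$. For each $\lambda\neq\hat0$ choose $v_\lambda\in L_\lambda$ lying in no smaller member of the family. The vectors attached to a chain are linearly independent. So $\lambda\mapsto v_\lambda$ extends linearly over simplices to a map
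\[\iota:\Delta\to\cA_1\setminus0\subseteq\cA_n\setminus0\subseteq\cA_{n'}\setminus0.\]

The map $\iota$ sends the contractible subcomplex $\Delta_{\leq\lambda}$ into $L_\lambda^{n'}\setminus0$, which is homotopy equivalent to a sphere of dimension at least $2n'-1$. The closed covers $\{\Delta_{\leq\lambda}\}$ and $\{L^{n'}_\lambda\setminus0\}$ have the same nerve, and every non-empty intersection is again a member of the cover. By the Mayer--Vietoris spectral sequences, the cohomology of both spaces in degrees below $2n'-1$ is canonically that of the nerve, and $\iota^*$ is the resulting isomorphism. It is equivariant because it is canonical, and it factors through $\tilde H^*(\cA_n\setminus0)$.
\end{proof}

Put
\[e_{p,j}=\sum_k(-1)^k\dim\bigl(\tilde H^{k-1}(\Delta)\otimes P_j\bigr)^\Gamma.\]
We compute these numbers by counting twisted points over finite fields, in the spirit of \cite{KL}.

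\begin{Lemma}\label{euler}
We have $e_{2,2}=-1$, and $e_{p,p+1}=2(-1)^{p-1}$ for all $p\geq3$.
\end{Lemma}

\begin{proof}
For $g\in\Gamma$, let $\mu_g$ be the M\"obius function of the fixed poset $\Lambda^g$. The Hopf trace formula, together with Hall's expression for $\mu_g$ as an alternating count of chains, gives
\[\chi(g):=\sum_k(-1)^k\Tr\bigl(g\mid\tilde H^{k-1}(\Delta)\bigr)=\sum_{\lambda\in\Lambda^g}\mu_g(\hat0,\lambda).\]

Let $\ell$ be a prime power, and let $F$ be the $\ell$th power map. Let $\nu_g(\ell)$ count the points $z=(x,x')\in\overline{\F}_\ell^{\,p}\times\overline{\F}_\ell^{\,p}$ such that $x'$ is a reordering of $x$ and $Fz=gz$. For such a point, the partition recording which coordinates are equal lies in $\Lambda^g$. For $\lambda\in\Lambda^g$, exactly $\ell^{|\lambda|}$ of these points are constant on the blocks of $\lambda$, since a cycle of $e$ blocks contributes a factor $\ell^e$. By M\"obius inversion,
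\[\nu_g(\ell)=\sum_{\kappa\leq\lambda\text{ in }\Lambda^g}\mu_g(\kappa,\lambda)\,\ell^{|\kappa|}.\]
This is a polynomial in $\ell$ with linear coefficient $\chi(g)$. Therefore $\sum_je_{p,j}q^j$ is the coefficient of $\ell$ in
\begin{equation}\label{average}
\frac1{|\Gamma|}\sum_{g\in\Gamma}\nu_g(\ell)\sum_j\Tr(g\mid P_j)\,q^j.
\end{equation}

Group the points $z$ according to the monic polynomial $h\in\F_\ell[\xi]$ with roots $x_1,\dots,x_p$. Fix an ordering $x$ of the roots of $h$, with stabiliser $W\leq S_p$. The permutations $w$ with $Fx=wx$ form a coset $w_0W$, and there are $p!/|W|$ orderings. Hence the contribution of $h$ to \eqref{average} is the square of the graded trace of $w_0$ on $R^W$.

Write $(q)_m=\prod_{i=1}^m(1-q^i)$. The algebra $R^W$ is a tensor product of rings of symmetric polynomials, one for each distinct root. A root of multiplicity $m$ gives a factor with Hilbert series $1/(q)_m$, and $w_0$ permutes the factors cyclically along the Frobenius orbits. So an irreducible factor of $h$ with degree $e$ and multiplicity $m$ contributes $1/(q^e)_m$ to the trace. It follows that \eqref{average} is the coefficient of $t^p$ in
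\[\prod_{e\geq1}\Phi(t^e,q^e)^{I_e(\ell)},\qquad\text{where}\quad\Phi(t,q)=\sum_{m\geq0}\frac{t^m}{(q)_m^2}.\]
Here $I_e(\ell)=\frac1e\sum_{b\mid e}\mu(e/b)\ell^b$ is the number of monic irreducible polynomials of degree $e$. Taking the coefficient of $\ell$, we find that $e_{p,j}$ is the coefficient of $t^pq^j$ in
\[\Log\Phi:=\sum_{e\geq1}\frac{\mu(e)}e\log\Phi(t^e,q^e).\]
The operator $\Log$ takes products to sums, and takes $(1-t^aq^b)^{-1}$ to $t^aq^b$.

Sorting partitions with at most $r$ parts by their Durfee square gives
\[\frac1{(q)_r}=\sum_{m=0}^r\frac{q^{m^2}}{(q)_m}\cdot\frac{(q)_r}{(q)_m(q)_{r-m}}.\]
Combined with Euler's identity $\sum_mt^m/(q)_m=\prod_{j\geq0}(1-tq^j)^{-1}$, this shows that
\[\Phi=\Psi\cdot\prod_{j\geq0}(1-tq^j)^{-1},\qquad\text{where}\quad\Psi=\sum_{m\geq0}\frac{q^{m^2}t^m}{(q)_m^2}.\]
The infinite product affects only the coefficient of $t^1$ in $\Log\Phi$. Put $u=tq$. In $\Q[[u,q]]$ we have $\Psi\equiv1+u+2qu\pmod{q^2}$. Since $1+u=(1-u^2)/(1-u)$, we obtain
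\[\Log\Psi\equiv u-u^2+\frac{2qu}{1+u}\pmod{q^2}.\]
The lemma follows on reading off the coefficients of $u^2$ and $qu^p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainlocal}]
Let $j=2$ if $p=2$, and $j=p+1$ otherwise. By Lemma~\ref{euler} there is a $k$ with $(\tilde H^{k-1}(\Delta)\otimes P_j)^\Gamma\neq0$. Since $\dim\Delta=p-2$ we have $k\leq p-1$, so $c:=2j+k\leq c_p$.

Choose $n'\geq\max\{n,3\}$ with $2n'>c+1$. By (K3) we have a commutative square of restriction maps
\[\begin{array}{ccc}
H^c_c(Y_{p,n'},K\otimes K)&\longrightarrow&H^c_c(Z_{n'},K\otimes K)\\
\downarrow&&\downarrow\\
H^c_c(Y_{p,n},K\otimes K)&\longrightarrow&H^c_c(Z_n,K\otimes K).
\end{array}\]
The top map is surjective by Lemma~\ref{negligible}. The right hand map is non-zero by \eqref{onZ} and Lemma~\ref{poset}. Hence $H^c_c(Y_{p,n},K\otimes K)\neq0$. By \eqref{conic} and Lemma~\ref{depth}, Proposition~\ref{obstruction} applies with $e=(n-1)(p^2-1)$, and gives the result.
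\end{proof}

\section{The case $p=2$}

Theorem~\ref{mainlocal} gives $\gamma(2,n)\geq6(n-1)+n-5=7n-11$. To prove Theorem~\ref{main2x2}, it remains to find a separating set of size $6n-11$ for $\C[\mathfrak{sl}_2^n]^G$. This algebra is generated by
\[t_{ij}=\Tr(A_iA_j)\quad(i\leq j),\qquad t_I=\Tr(A_{i_1}A_{i_2}A_{i_3})\quad(I=(i_1<i_2<i_3));\]
see \cite[Section~3]{E1}. For $n=3$ there are seven generators, as required, so we assume $n\geq4$.

The trace form on $\mathfrak{sl}_2\cong\C^3$ is non-degenerate. Up to a common non-zero scalar, the $t_I$ are the maximal minors of the $3\times n$ matrix with columns $A_1,\dots,A_n$. In particular $t_It_J$ is a constant multiple of $\det(t_{ij})_{i\in I,j\in J}$. So the $t_{ij}$ determine the vector $(t_I)_I$ up to sign.

Let
\[\Sigma=\{(1,s):2\leq s\leq2n\}\cup\{(2,s):4\leq s\leq2n-1\}\cup\{(3,s):6\leq s\leq2n-1\},\]
so that $|\Sigma|=6n-11$. Given constants $b_{m,s,I}$, define for each $(m,s)\in\Sigma$
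\[\psi_{m,s}=\sum_{I:\ i_{4-m}<s-n}b_{m,s,I}\,t_I,\qquad f_{m,s}=\psi_{m,s}+\sum_{i\leq j,\ i+j=s}i^{m-1}t_{ij}.\]
Detecting a matrix of low rank by Vandermonde sums along its antidiagonals is an idea from coding theory \cite{Ro}. The point here is to place the cubic terms where they cannot interfere with that detection.

\begin{Lemma}\label{gram}
For any choice of constants, if all the $f_{m,s}$ agree on $\bA,\bA'\in\mathfrak{sl}_2^n$, then so do all the $t_{ij}$.
\end{Lemma}

\begin{proof}
Give $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ the non-degenerate form which is the trace form on the first summand and its negative on the second. The Gram matrix $D$ of the vectors $u_i=(A_i,A_i')$ has entries $D_{ij}=t_{ij}(\bA)-t_{ij}(\bA')$. Suppose $D\neq0$. Let $s$ be least such that $D_{ij}\neq0$ for some $i+j=s$, and let $l\geq1$ be the number of such entries with $i\leq j$.

The indices occurring in these entries form a set $J$ which is stable under $i\mapsto s-i$ and has at least $2l-1$ elements. The submatrix $D_{J,J}$ vanishes above its antidiagonal and has no zeros on it. Hence $\rk D\geq2l-1$.

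Let $U$ be the span of the $u_i$ with $i<s-n$, and put $r=\dim U$. For such $i$ and any $j$ we have $i+j<s$, so $D_{ij}=0$. Thus every $u_j$ lies in $U^\perp$, and $U\subseteq U^\perp$. It follows that $\rk D\leq\dim U^\perp/U=6-2r$. Comparing the two bounds gives $l\leq3-r$.

Let $1\leq m\leq l$. The antidiagonal $i+j=s$ has at least $m$ positions with $i\leq j$. This forces $2m\leq s\leq2n+2-2m$, so $(m,s)\in\Sigma$. If $t_I$ occurs in $\psi_{m,s}$, then $u_{i_1},\dots,u_{i_{4-m}}$ lie in $U$. As $4-m>r$, they are linearly dependent, and so $t_I(\bA)=t_I(\bA')=0$. The equations $f_{m,s}(\bA)=f_{m,s}(\bA')$ therefore read
\[\sum_{i\leq j,\ i+j=s}i^{m-1}D_{ij}=0\qquad(m=1,\dots,l).\]
This is a non-singular Vandermonde system in the $l$ non-zero entries, a contradiction.
\end{proof}

\begin{Lemma}\label{sign}
For a general choice of constants, the $\psi_{m,s}$, viewed as linear forms in the Pl\"ucker coordinates, have no common zero on the Grassmannian of $3$-planes in $\C^n$.
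\end{Lemma}

\begin{proof}
Let $\Omega_I$ be the Schubert cell of row spaces of echelon matrices with pivots in the columns $I$. The coordinate $t_I$ is nowhere zero on $\Omega_I$, and
\[\dim\Omega_I=(n-i_3)+(n-1-i_2)+(n-2-i_1).\]
For $m=1,2,3$, the number of forms $\psi_{m,s}$ in which $t_I$ occurs is $n-i_3$, $n-1-i_2$ and $n-1-i_1$ respectively. (Here we use $n\geq4$.) The total is $\dim\Omega_I+1$.

At any given point of $\Omega_I$, the vanishing of these forms imposes $\dim\Omega_I+1$ non-trivial linear conditions, on disjoint sets of constants. So the choices of constants for which there is a common zero on $\Omega_I$ form a constructible set of positive codimension. There are finitely many cells, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main2x2}]
Choose the constants as in Lemma~\ref{sign}, and suppose that all the $f_{m,s}$ agree on $\bA$ and $\bA'$. By Lemma~\ref{gram} the $t_{ij}$ agree, and hence so do the $\psi_{m,s}$. If the $t_I$ did not all agree, we would have $(t_I(\bA'))_I=-(t_I(\bA))_I\neq0$. Then $\psi_{m,s}(\bA)=0$ for all $(m,s)$, contrary to Lemma~\ref{sign}. So the $f_{m,s}$ form a separating set for $\C[\mathfrak{sl}_2^n]^G$. Adjoining the $n$ traces gives $\gamma(2,n)\leq7n-11$.
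\end{proof}

\begin{eg}
For $n=4$ one may start from the fourteen generators of $\C[\mathfrak{sl}_2^4]^G$, and replace $t_{44}$ and $t_{123}$ by their sum. Indeed, if $D_{44}$ is the only non-zero entry of $D$, the proof of Lemma~\ref{gram} shows that $t_{123}$ vanishes at both points, so the sum separates them. Together with the traces, this is a separating set for $\C[\M_2^4]^G$ of the minimum size $17$.
\end{eg}

\section{Semi-invariants of quivers}

Let $Q$ be a connected wild quiver with $k$ vertices. Write
\[\langle\alpha,\beta\rangle=\sum_x\alpha(x)\beta(x)-\sum_a\alpha(ta)\beta(ha)\]
for the Euler form, and put $(\alpha,\beta)=\langle\alpha,\beta\rangle+\langle\beta,\alpha\rangle$. Let $e_x$ be the unit vector at the vertex $x$.

The symmetric form has matrix $2I-A$, where $A$ is the adjacency matrix of the underlying graph, with loops counted twice. As $Q$ is wild, the form is not positive semidefinite, so $A$ has an eigenvalue greater than $2$. Taking a rational approximation to the Perron--Frobenius eigenvector and clearing denominators, we obtain a dimension vector $\beta$ with
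\begin{equation}\label{beta}
\beta(x)>0\quad\text{and}\quad(\beta,e_x)<0\qquad\text{for all }x.
\end{equation}
Fix any such $\beta$. Put $n=1-\langle\beta,\beta\rangle\geq2$ and $\theta(\delta)=\langle\delta,\beta\rangle-\langle\beta,\delta\rangle$, so that $\theta(\beta)=0$.

The next lemma is due to Kac \cite{Kac} and Schofield \cite{Sc}. We include the proof to make clear that oriented cycles cause no difficulty.

\begin{Lemma}\label{stable}
A general representation $M$ of dimension vector $\beta$ is $\theta$-stable in the sense of King \cite{Ki}. That is, $\theta(\delta)>0$ whenever $\delta$ is the dimension vector of a proper non-zero subrepresentation of $M$.
\end{Lemma}

\begin{proof}
Let $0\leq\delta\leq\beta$ with $\delta\neq0,\beta$, and put $r_x=\delta(x)/\beta(x)$. Expanding both sides verifies that
\[(\delta,\beta-\delta)=\sum_x(\beta,e_x)\beta(x)r_x(1-r_x)+\frac12\sum_{x\neq y}(e_x,e_y)\beta(x)\beta(y)(r_x-r_y)^2.\]
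Every term on the right is non-positive. If all were zero then, since $Q$ is connected, $r$ would be identically $0$ or identically $1$. So $(\delta,\beta-\delta)<0$.

A dimension count over a product of Grassmannians shows that the representations having a subrepresentation of dimension vector $\delta$ form a set of codimension at least $-\langle\delta,\beta-\delta\rangle$. So if a general $M$ has such a subrepresentation, then $\langle\delta,\beta-\delta\rangle\geq0$. Hence
\[\theta(\delta)=2\langle\delta,\beta-\delta\rangle-(\delta,\beta-\delta)>0.\qedhere\]
\end{proof}

The following is the analogue for semi-invariants of the local quiver description in \cite{LP,AL}.

\begin{prop}\label{slice}
For each $p\geq2$, the variety $\Spec\SI(Q,p\beta)$ has a point at which it is \'etale equivalent to $(\C^{n+k-1}\times Y_{p,n},0)$.
\end{prop}

\begin{proof}
Let $M$ be as in Lemma~\ref{stable}, and put $\alpha=p\beta$ and $V=M^{\oplus p}$. Stability gives $\End(M)=\C$, and so $\dim\Ext^1(M,M)=n$.

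We first check, following \cite{Ki}, that $\SL_\alpha\cdot V$ is closed. Suppose a one-parameter subgroup of $\SL_\alpha$ takes $V$ to a limit. Its weight spaces define a filtration of $V$ by subrepresentations $V_j$, and the limit is the associated graded representation. The subgroup has determinant one at each vertex, so $\sum_j\theta(\dim V_j)=0$. As $V$ is semistable, every term is zero, and so each $V_j$ is a direct summand of $M^{\oplus p}$. The filtration therefore splits, and the limit is conjugate to $V$ by a unipotent element, which lies in $\SL_\alpha$. By the Hilbert--Mumford criterion, the orbit is closed.

The stabiliser $H$ of $V$ in $\SL_\alpha$ lies between $\SL_p$ and $\operatorname{Aut}(V)=\GL_p$. Consider the standard exact sequence
\[0\to\End(V)\to\mathfrak{gl}_\alpha\to\vv_\alpha\to\Ext^1(V,V)\to0.\]
It shows that the normal space to the orbit is, as an $H$-module, the direct sum of $\Ext^1(V,V)\cong\M_p^n$ and $\mathfrak{gl}_\alpha/(\mathfrak{sl}_\alpha+\End(V))$. The action on the first summand is simultaneous conjugation, and the second is trivial of dimension $k-1$. The quotient of the normal space by $H$ is thus $\C^{k-1}\times X_{p,n}=\C^{n+k-1}\times Y_{p,n}$. Luna's slice theorem \cite{Lu} completes the proof.
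\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainquiver}]
The variety $\Spec\SI(Q,p\beta)$ is irreducible, so Proposition~\ref{slice} gives $d_p=(n-1)p^2+k$. By Theorem~\ref{mainlocal}, every separating set $S$ satisfies
\[|S|\geq2d_p-(n+k-1)-c_p\geq2d_p-3p-n-k.\]
Equivalently, $|S|-d_p\geq(n-1)(p^2-1)-3p-1$, which is at least $2$ when $p=4$. So $\SI(Q,4\beta)$ contains no polynomial or hypersurface separating set. The other implication of Conjecture~\ref{conj} follows from \cite[Theorem~1]{SW}, since a generating set is separating.
\end{proof}

\begin{eg}
For the Kronecker quiver with $r\geq3$ arrows, $\beta=(1,1)$ satisfies \eqref{beta}, and $n=r-1$. So every separating set for the matrix semi-invariants $\C[\M_p^r]^{\SL_p\times\SL_p}$ has at least $(2p^2-1)(r-2)-3p+1$ elements. For $p=3$ and $r=4$ this number is $26$, whereas the algebra has dimension $20$. Thus there is no polynomial or hypersurface separating set in this case, as anticipated in the final remark of \cite{E3}.
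\end{eg}

\end{document}
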